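# A short proof of the Hofstadter-matrix theorem for magnetic pseudodifferential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornean, Garde, Støttrup and Sørensen proved that magnetic pseudodifferential operators with non-decaying amplitudes are generalized Hofstadter matrices. They deduced that the spectrum is ½-Hölder continuous in the field strength, and that spectral edges and gap edges are Lipschitz continuous when the field is constant. We give a short, self-contained proof of their whole theorem. The matrix representation follows from one $L^1$ estimate. All the spectral statements follow from expanding the square of one norm. The proof uses no regularization, truncated matrices, resolvents or spectral projections.

## 1. The theorem

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Inner products are linear in the first argument.

Let $d\ge2$. Let $A:\mathbb R^d\to\mathbb R^d$ be a smooth vector potential whose field $B_{jk}=\partial_jA_k-\partial_kA_j$ is bounded together with all its derivatives. Put
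$$
\varphi(x,x')=\int_0^1A\big(x'+s(x-x')\big)\cdot(x-x')\,ds=-\varphi(x',x).
$$
The paper [1] uses the transverse gauge, but any gauge will do here. The phases $\varphi(x,x')=\frac12x^\top B_0x'$, with $B_0$ antisymmetric, come from constant fields.

Let $a\in C^\infty(\mathbb R^{3d})$ satisfy, for some $M\ge0$ and all multi-indices,
$$
|\partial_x^\alpha\partial_{x'}^{\alpha'}\partial_\xi^\beta a(x,x',\xi)|\le C_{\alpha,\alpha',\beta}\langle x-x'\rangle^M .
$$
For $b\in I=[0,b_{\max}]$ and Schwartz functions $f,h$, define
$$
\langle \mathrm{Op}(a_b)f,h\rangle=\int\left[\frac1{(2\pi)^d}\iint e^{i\xi\cdot(x-x')}e^{ib\varphi(x,x')}a(x,x',\xi)f(x')\overline{h(x)}\,dx'dx\right]d\xi. \tag{1}
$$
The proof will show that the bracket is an integrable function of $\xi$.

Let $\Omega=(-\frac12,\frac12)^d$ and $\mathscr H=\ell^2(\mathbb Z^d;L^2(\Omega))$. Define the unitary $U_b:L^2(\mathbb R^d)\to\mathscr H$ by
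$$
(U_bf)_\gamma(x)=e^{-ib\varphi(x+\gamma,\gamma)}f(x+\gamma).
$$

A *gap* of a self-adjoint operator is a bounded component of the complement of its spectrum in $\mathbb R$. A gap $(e_b^-,e_b^+)$ *remains open* on an interval if, near each parameter value, one can choose a point $m_b\in(e_b^-,e_b^+)$ continuously in $b$. This condition only prevents jumping from one gap to another. It holds in the formulation of [1, §4.2], where a contour that is locally independent of $b$ passes through the gap.

**Theorem** ([1, Theorem 1.1]).

**(i)** *$\mathrm{Op}(a_b)$ extends to a bounded operator on $L^2(\mathbb R^d)$, and*
$$
H_b:=U_b\mathrm{Op}(a_b)U_b^*=\big\{e^{ib\varphi(\gamma,\gamma')}\mathcal A_{\gamma\gamma',b}\big\}_{\gamma,\gamma'\in\mathbb Z^d}.
$$
*The $\mathcal A_{\gamma\gamma',b}$ are bounded operators on $L^2(\Omega)$. For every $N\in\mathbb N$ and all $b,b'\in I$,*
$$
\|\mathcal A_{\gamma\gamma',b}\|\le C_N\langle\gamma-\gamma'\rangle^{-N},\qquad
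\|\mathcal A_{\gamma\gamma',b}-\mathcal A_{\gamma\gamma',b'}\|\le C_N\langle\gamma-\gamma'\rangle^{-N}|b-b'|. \tag{2}
$$

*If moreover $a(x,x',\xi)=\overline{a(x',x,\xi)}$, then $\mathrm{Op}(a_b)$ is self-adjoint, and its spectrum $\sigma_b$ has the following properties.*

**(ii)** *In the Hausdorff distance, $d_H(\sigma_b,\sigma_{b'})\le C|b-b'|^{1/2}$ for all $b,b'\in I$.*

**(iii)** *If $B$ is constant, then $\max\sigma_b$ and $\min\sigma_b$ are Lipschitz on $I$. The edges of a gap that remains open on $[b_1,b_2]\subset I$ are Lipschitz on $[b_1,b_2]$.*

Throughout, constants may depend on $d,a,B,b_{\max}$, but not on $b,b',\gamma,\gamma'$.

## 2. Previous proofs and what is new

### Previous work

The only proof of the full theorem that I know is that of [1]. Its separate parts have been treated in related settings.

* **Boundedness.** The magnetic Calderón–Vaillancourt theorem is due to Iftimie, Măntoiu and Purice [2]. Cornean, Helffer and Purice [3] gave a short proof using a different matrix representation, in a Gabor frame. In the non-magnetic case, proofs based on Plancherel's theorem go back to Coifman and Meyer [4] and Hwang [5].
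* **Hölder continuity.** Avron, van Mouche and Simon [6] obtained the exponent ½ for the almost Mathieu operator by cutting off approximate eigenvectors. Variable fields were treated by Nenciu [7] and by Cornean and Purice [8]. The latter proof, which [1] adapts, builds an approximate resolvent from a partition of unity.
* **Lipschitz edges.** The first proof, for Harper-like operators, is Bellissard's [9]. Cornean [10] and Cornean and Purice [11] gave proofs by averaging over magnetically translated windows. Beckus and Bellissard [12] showed abstractly that the edges of open gaps are controlled by the norms of quadratic polynomials in the operator.
* **Dilations.** For rotation algebras, which correspond to constant fields, Gerhold and Shalit [13] gave short dilation proofs of Lipschitz continuity of the almost Mathieu norm and of ½-Hölder continuity of the spectra of self-adjoint polynomials. A precursor is the work of Haagerup and Rørdam [14].

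### What is new

The contribution is the proof. I borrow the windows from [10, 11], the dilation viewpoint from [13], and the use of the squared distance to the spectrum from [12]. There are three simplifications.

1. **The matrix entries are absolutely convergent integrals over $\xi$, for arbitrary $L^2$ vectors** (Lemma 1). They can therefore be defined directly. This removes the regularized operators, the Fourier series of operators and both strong-limit arguments of [1, §2].
2. **One operator controls the Hausdorff distance, the extreme edges and the inner edges.** We construct an isometry $V$ and set $D=(H_b\otimes1)V-VH_{b'}$. Inequality (9) below then replaces three separate arguments in [1]: the truncation and approximate resolvent (§3), the heat-kernel computation (§4.1), and the Riesz integral with resolvent decay and a second approximate resolvent (§4.2).
3. **The Lipschitz estimate is the square of the Hölder estimate.** For a constant field, the relevant unit vectors $p,q$ have a real inner product, so $1-\langle p,q\rangle=\frac12\|p-q\|^2$. This replaces the second-order expansions in [1, 11].

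One could also shorten [1] by combining [8], [11] and [12]. That route still needs an approximate resolvent for variable fields, a separate second-order estimate for constant fields, and an analysis of the matrix of $H_b^2$. None of these steps occurs below, and no result from the references is used.

## 3. Two elementary facts

**Flux.** Put $\Phi(x,y,z)=\varphi(x,y)+\varphi(y,z)+\varphi(z,x)$. Stokes' theorem on the triangle with vertices $x,y,z$ gives
$$
\Phi(x,y,z)=(z-x)^\top\left[\iint_{r,s\ge0,\ r+s\le1}B\big(x+r(z-x)+s(y-x)\big)\,dr\,ds\right](y-x). \tag{3}
$$
The matrix in brackets is bounded together with all its derivatives in $x,y,z$. It equals $B/2$ if $B$ is constant.

**Matrices.** If a matrix of operators between Hilbert spaces satisfies $\|T_{\gamma\gamma'}\|\le k(\gamma-\gamma')$, then on the corresponding $\ell^2$ spaces
$$
\|T\|\le\sum_{n\in\mathbb Z^d}k(n). \tag{4}
$$
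This is Young's convolution inequality applied to the sequence $(\|f_\gamma\|)_\gamma$.

## 4. Proof of (i)

Let $Q=[-1,1]^d$. For $c\in C^\infty(\mathbb R^{3d})$, put
$$
|c|_N=\sup\big\{|\partial_{(x,x')}^\alpha\partial_\xi^\beta c(x,x',\xi)|:\ x,x'\in Q,\ \xi\in\mathbb R^d,\ |\alpha|\le2d,\ |\beta|\le N\big\}.
$$
The number of derivatives in $(x,x')$ does not depend on $N$. For $u,v\in L^2(\Omega)$, put
$$
F_c[u,v](\xi)=\frac1{(2\pi)^d}\iint_{\Omega^2}e^{i\xi\cdot(x-x')}c(x,x',\xi)u(x')\overline{v(x)}\,dx'dx .
$$

**Lemma 1.** *Suppose that $|c|_N<\infty$ for all $N$. Then, for all $N$ and all $n\in\mathbb Z^d$,*
$$
\big\|F_c[u,v]\big\|_{L^1}\le C|c|_0\|u\|\|v\|,\qquad
\left|\int e^{i\xi\cdot n}F_c[u,v](\xi)\,d\xi\right|\le C_N\langle n\rangle^{-N}|c|_N\|u\|\|v\|.
$$

*Proof.* Fix $\chi\in C_c^\infty((-1,1)^{2d})$ equal to $1$ on $\Omega^2$. Let
$$
\tilde c=\partial_{x_1}\cdots\partial_{x_d}\partial_{x'_1}\cdots\partial_{x'_d}(\chi c),
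$$
so that $|\tilde c|\le C|c|_0$. For $x,x'\in\Omega$, the fundamental theorem of calculus gives
$$
c(x,x',\xi)=\iint_{Q^2}\mathbf 1_{s\le x}\,\mathbf 1_{s'\le x'}\,\tilde c(s,s',\xi)\,ds\,ds',
$$
where the inequalities are coordinatewise. Put $u_s(x)=\mathbf 1_{s\le x}u(x)$, extended by zero outside $\Omega$, and define $v_s$ likewise. With the unitary Fourier transform,
$$
F_c[u,v](\xi)=\iint_{Q^2}\tilde c(s,s',\xi)\,\widehat{u_{s'}}(\xi)\,\overline{\widehat{v_s}(\xi)}\,ds\,ds' .
$$
By Cauchy–Schwarz and Plancherel, $\int|\widehat{u_{s'}}||\widehat{v_s}|\,d\xi\le\|u\|\|v\|$. This proves the first bound.

Differentiating the definition of $F_c$ gives $\partial_\xi^\beta F_c=F_{c_\beta}$, where $c_\beta=(\partial_\xi+i(x-x'))^\beta c$. For $|\beta|\le N$ we have $|c_\beta|_0\le C_N|c|_N$. So the first bound controls the derivatives of $F_c[u,v]$ up to order $N$ in $L^1$. Integration by parts gives the second bound. ∎

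**The matrix entries.** Fix $\gamma,\gamma'$, and write $X=x+\gamma$ and $X'=x'+\gamma'$. Let
$$
\begin{aligned}
\theta(x,x')&=\varphi(\gamma,X)+\varphi(X,X')+\varphi(X',\gamma')-\varphi(\gamma,\gamma')\\
&=\Phi(\gamma,X,X')+\Phi(\gamma,X',\gamma'),
\end{aligned}
$$
and put $c_{\gamma\gamma',b}(x,x',\xi)=e^{ib\theta(x,x')}a(X,X',\xi)$.

By (3), $\theta$ and each of its derivatives are $O(\langle\gamma-\gamma'\rangle^2)$ on $Q^2$. Since $\theta$ does not depend on $\xi$, Leibniz's rule gives
$$
|c_{\gamma\gamma',b}|_N+|\partial_bc_{\gamma\gamma',b}|_N\le C_N\langle\gamma-\gamma'\rangle^{L},\qquad L=M+4d+2. \tag{5}
$$
Define $\mathcal A_{\gamma\gamma',b}$ by the sesquilinear form
$$
\langle\mathcal A_{\gamma\gamma',b}u,v\rangle=\int e^{i\xi\cdot(\gamma-\gamma')}F_{c_{\gamma\gamma',b}}[u,v](\xi)\,d\xi .
$$
Apply Lemma 1 to $c_{\gamma\gamma',b}$ and to $c_{\gamma\gamma',b}-c_{\gamma\gamma',b'}$. Since the exponent $L$ in (5) is independent of $N$, we obtain both bounds in (2). By (4), the matrix $\{e^{ib\varphi(\gamma,\gamma')}\mathcal A_{\gamma\gamma',b}\}$ is bounded on $\mathscr H$, uniformly in $b\in I$.

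**Identification with $\mathrm{Op}(a_b)$.** Let $f,h$ be Schwartz functions, and put $f_\gamma=(U_bf)_\gamma$ and $h_\gamma=(U_bh)_\gamma$. For fixed $\xi$, the integral in brackets in (1) converges absolutely. Splitting it into unit cubes and using the definition of $\theta$, we find that it equals
$$
\sum_{\gamma,\gamma'}e^{ib\varphi(\gamma,\gamma')}e^{i\xi\cdot(\gamma-\gamma')}F_{c_{\gamma\gamma',b}}[f_{\gamma'},h_\gamma](\xi).
$$
By Lemma 1 and (5), the terms have $L^1$ norms at most $C\langle\gamma-\gamma'\rangle^L\|f_{\gamma'}\|\|h_\gamma\|$. These bounds are summable, because $\|f_\gamma\|$ and $\|h_\gamma\|$ decay rapidly. Hence the bracket is integrable, and termwise integration gives
$$
\langle\mathrm{Op}(a_b)f,h\rangle=\sum_{\gamma,\gamma'}e^{ib\varphi(\gamma,\gamma')}\langle\mathcal A_{\gamma\gamma',b}f_{\gamma'},h_\gamma\rangle .
$$
This proves (i). ∎

If $a(x,x',\xi)=\overline{a(x',x,\xi)}$, then the form (1) is Hermitian, because $\varphi$ is antisymmetric. The bounded operator $\mathrm{Op}(a_b)$ is then self-adjoint. We assume this from now on.

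## 5. Proof of (ii) and (iii)

Fix distinct $b,b'\in I$ and put $t=b'-b$. Fix a real, even function $g\in C_c^\infty(\mathbb R^d)$ with $\|g\|_{L^2}=1$. Define unit vectors $w_\gamma\in L^2(\mathbb R^d)$ by
$$
w_\gamma(y)=e^{it\varphi(y,\gamma)}g_t(y-\gamma),\qquad g_t(y)=|t|^{d/4}g(|t|^{1/2}y).
$$
They give an isometry
$$
V:\mathscr H\to\mathscr H\otimes L^2(\mathbb R^d),\qquad (Vf)_\gamma=f_\gamma\otimes w_\gamma .
$$
For each $y$, this map cuts $f$ off at distance of order $|t|^{-1/2}$ from $y$ and passes to the gauge centred at $y$ for the extra field $tB$.

**Lemma 2.** *The operator $D=(H_b\otimes1)V-VH_{b'}$ satisfies $\|D\|\le C|t|^{1/2}$. If $B$ is constant, then also $\|V^*D\|\le C|t|$.*

*Proof.* Fix $\gamma,\gamma'$ and consider the unit vectors
$$
p=w_{\gamma'},\qquad q=e^{it\varphi(\gamma,\gamma')}w_\gamma .
$$
Abbreviate $\mathcal A_b=\mathcal A_{\gamma\gamma',b}$. By the definitions, the matrix entries of $D$ and $V^*D$ act on $u\in L^2(\Omega)$ by
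$$
\begin{aligned}
D_{\gamma\gamma'}u&=e^{ib\varphi(\gamma,\gamma')}\big[\mathcal A_bu\otimes(p-q)+(\mathcal A_b-\mathcal A_{b'})u\otimes q\big],\\
(V^*D)_{\gamma\gamma'}u&=e^{ib'\varphi(\gamma,\gamma')}\big[(\langle p,q\rangle-1)\mathcal A_bu+(\mathcal A_b-\mathcal A_{b'})u\big].
\end{aligned}
$$
In view of (2), (4) and $|t|\le b_{\max}$, it suffices to prove
$$
\|p-q\|\le C|t|^{1/2}|\gamma-\gamma'| \tag{6}
$$
and, for constant $B$,
$$
|1-\langle p,q\rangle|\le C|t|\,|\gamma-\gamma'|^2. \tag{7}
$$

Multiplying both $p$ and $q$ by $e^{-it\varphi(y,\gamma')}$ changes neither left-hand side. It turns these two functions into
$$
g_t(y-\gamma')\qquad\text{and}\qquad e^{it\Phi(\gamma,\gamma',y)}g_t(y-\gamma). \tag{8}
$$
By (3), $|\Phi(\gamma,\gamma',y)|\le C|\gamma-\gamma'||y-\gamma|$. Therefore
$$
\|p-q\|\le|\gamma-\gamma'|\,\|\nabla g_t\|+C|t|\,|\gamma-\gamma'|\,\big\||y|g_t\big\| .
$$
By scaling, $\|\nabla g_t\|=|t|^{1/2}\|\nabla g\|$ and $\||y|g_t\|=|t|^{-1/2}\||y|g\|$. This proves (6).

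Now let $B$ be constant. By (8) and (3),
$$
\langle p,q\rangle=\int e^{-\frac{it}2(y-\gamma)^\top B(\gamma'-\gamma)}\,g_t(y-\gamma)\,g_t(y-\gamma')\,dy .
$$
The reflection $y\mapsto\gamma+\gamma'-y$ exchanges the two factors $g_t$, since $g$ is even. It reverses the sign of the exponent, since $B$ is antisymmetric. Thus $\langle p,q\rangle$ is real, and
$$
1-\langle p,q\rangle=\tfrac12\|p-q\|^2 .
$$
So (7) follows from (6). ∎

**The main inequality.** For $\mu\in\mathbb R$, the spectral theorem gives
$$
\rho_b(\mu):=\operatorname{dist}(\mu,\sigma_b)=\inf_{\|f\|=1}\|(H_b-\mu)f\| .
$$
The operator $H_b\otimes1$ is a direct sum of copies of $H_b$, so it has the same spectrum. Hence, for every unit vector $f\in\mathscr H$,
$$
\begin{aligned}
\rho_b(\mu)^2&\le\|(H_b\otimes1-\mu)Vf\|^2=\|V(H_{b'}-\mu)f+Df\|^2\\
&\le\|(H_{b'}-\mu)f\|^2+2\|V^*D\|\,\|(H_{b'}-\mu)f\|+\|D\|^2 .
\end{aligned}
$$
Taking the infimum over $f$ gives
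$$
\boxed{\ \rho_b(\mu)^2\le\rho_{b'}(\mu)^2+2\|V^*D\|\,\rho_{b'}(\mu)+\|D\|^2 .\ } \tag{9}
$$

**Proof of (ii).** If $\mu\in\sigma_{b'}$, then (9) and Lemma 2 give
$$
\operatorname{dist}(\mu,\sigma_b)\le\|D\|\le C|b-b'|^{1/2}.
$$
Exchanging $b$ and $b'$ completes the proof. ∎

**Proof of (iii).** Let $B$ be constant. Apply (9) and Lemma 2 to both $(b,b')$ and $(b',b)$. With $C$ independent of $\mu$, this gives
$$
|\rho_b(\mu)^2-\rho_{b'}(\mu)^2|\le C|b-b'|\big(1+\rho_b(\mu)+\rho_{b'}(\mu)\big).
$$
Dividing by $\rho_b(\mu)+\rho_{b'}(\mu)$, we get
$$
|\rho_b(\mu)-\rho_{b'}(\mu)|\le C(1+\eta^{-1})|b-b'|\qquad\text{whenever }\rho_b(\mu),\rho_{b'}(\mu)\ge\eta>0. \tag{10}
$$
It remains to choose $\mu$ so that the edge in question is a nearest point of the spectrum.

*Extreme edges.* Take $\mu=1+\sup_{b\in I}\|H_b\|$. Then $\rho_b(\mu)=\mu-\max\sigma_b\ge1$ for all $b\in I$. By (10), $\max\sigma_b$ is Lipschitz. For $\min\sigma_b$, use $-\mu$.

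*Gap edges.* Fix $b_0\in[b_1,b_2]$, and write $e^\pm=e^\pm_{b_0}$ and $\ell=e^+-e^-$. Take any $\varepsilon\in(0,\ell/6]$ small enough that $m_{b_0}\in(e^-+\varepsilon,e^+-\varepsilon)$.

For $b\in[b_1,b_2]$ near $b_0$, this interval contains $m_b$. By (ii), $\sigma_b$ misses this interval but has points within $\varepsilon$ of both $e^-$ and $e^+$. Hence $|e_b^\pm-e^\pm|\le\varepsilon$. In particular, both edges are continuous.

Take $\mu=e^+-\ell/3$. For these $b$,
$$
\ell/6\le e_b^+-\mu\le\ell/2\le\mu-e_b^- ,
$$
so $\rho_b(\mu)=e_b^+-\mu\ge\ell/6$. By (10),
$$
|e_b^+-e_{b'}^+|\le C(1+6/\ell)|b-b'|\qquad\text{for all }b,b'\text{ near }b_0 .
$$
The choice $\mu=e^-+\ell/3$ gives the same bound for $e_b^-$.

The width of the gap is continuous and positive, so it has a minimum $\ell_{\min}>0$ on $[b_1,b_2]$. Both edges are thus locally Lipschitz with the uniform constant $C(1+6/\ell_{\min})$. They are therefore Lipschitz on $[b_1,b_2]$ with that constant. ∎

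**Remark.** Section 5 works with any Hilbert space in place of $L^2(\Omega)$, and it needs much less than (2). It suffices that the matrices $H_b$ are self-adjoint and that
$$
\langle\gamma-\gamma'\rangle^2\|\mathcal A_{\gamma\gamma',b}\|\le k(\gamma-\gamma'),\qquad
\|\mathcal A_{\gamma\gamma',b}-\mathcal A_{\gamma\gamma',b'}\|\le k(\gamma-\gamma')|b-b'|
$$
for some $k\in\ell^1(\mathbb Z^d)$. For (ii), the exponent $2$ can be replaced by $1$.
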